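# Fence patrolling by shearing time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawamura and Soejima proved that mobile agents can patrol a fence almost 4/3 times as long as the partition strategy allows. Haeupler, Kuhn, Martinsson, Petrova and Pfister later raised this factor to the optimal value 2. We give a three-paragraph proof of both results. It rests on one observation: delaying all visits to each point $x$ by $\varepsilon x$ does not change the idle time. The same proof shows that two speeds in ratio $s$ give a factor arbitrarily close to $2s/(s+1)$, which matches the known upper bound for every $s\ge1$. We also give a short, computer-free proof of Kawamura and Soejima's companion theorem for the circle.

## 1. The problem and the results

An *agent of speed $v>0$* follows a trajectory $a:\mathbb R\to\mathbb R$ with $|a(t)-a(t')|\le v|t-t'|$. Thus "speed" means maximum speed. Agents *patrol* the fence $[0,L]$ if every point of the fence is visited in every time window $[t,t+1)$. They may step off the fence. This is harmless, since they could wait at its endpoints instead.

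In the *partition strategy*, an agent of speed $v_i$ shuttles along its own segment of length $v_i/2$. The *ratio* of a schedule that patrols $[0,L]$ with speeds $v_1,\dots,v_k$ compares it with this strategy:

$$\rho=\frac{L}{(v_1+\dots+v_k)/2}.$$

We always have $\rho\le2$, because in one window agent $i$ visits an interval of length at most $v_i$.

### Previous results

Czyzowicz, Gąsieniec, Kosowski and Kranakis [1] conjectured that $\rho\le 1$. Kawamura and Kobayashi [2] refuted this with ratio $42/41$, and ratios approaching $25/24$ followed in [3, 4]. The main theorem of Kawamura and Soejima is the following.

> **Theorem** [5, Theorem 1]. For every $c<4/3$, there are speeds $v_1,\dots,v_k$ and a schedule that patrols a fence of length $c(v_1+\dots+v_k)/2$.

Haeupler et al. [6, Theorem 2.3] proved this for every $c<2$.

### What is new

We give a simpler proof, which yields the following sharper statement.

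**Theorem 1.** *Let $0<\varepsilon\le 1/2$ and let $n$ be a positive integer. The fence $[0,n^2]$ can be patrolled by $n^2+n+1$ "slow" agents of speed $1/(1-\varepsilon)$ together with $n$ "fast" agents of speed $1/\varepsilon$.*

The ratio of this schedule is

$$\frac{2n^2}{(n^2+n+1)/(1-\varepsilon)+n/\varepsilon}\ \longrightarrow\ 2(1-\varepsilon)\qquad(n\to\infty). \tag{1}$$

A schedule that patrols a fence also patrols any part of it. So **$\varepsilon=1/3$ gives the theorem of Kawamura and Soejima, and small $\varepsilon$ gives every $c<2$.**

Section 2 proves Theorem 1 from the definitions. The later sections are supplements. Section 3 determines the optimal ratio for each bound on $v_{\max}/v_{\min}$, which appears to be new, and recovers the quantitative bound of [6]. Section 4 treats the circle.

## 2. Proof of Theorem 1

**Step 1: patrol with the help of flashes.** Let $z(t)$ be the distance from $t$ to the nearest multiple of $2n$. So $z$ moves back and forth between $0$ and $n$ at unit speed, turning at the multiples of $n$. For each integer $i$ with $-n\le i\le n^2$, let slow agent $i$ be at $i+z(t)$ at time $t$. Pretend also that at each time divisible by $n$, a *flash* visits the whole fence at once. Then every $x\in[0,n^2]$ is visited in every window. Indeed, if the window contains no flash, then $z$ does not turn during it, so $x-z$ runs through a half-open interval of length $1$. At some moment it therefore equals an integer $i\in[-n,n^2]$, and at that moment agent $i$ is at $x$.

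**Step 2: shear time.** Let whatever happened at position $x$ at time $t$ happen at time $t+\varepsilon x$ instead. All visits to a given point are shifted by the same amount, so the point is still visited in every window. Each leg of a slow agent's trajectory has length $n$ and used to take time $n$. It is still traversed at a constant rate, and now takes time $(1+\varepsilon)n$ going right and $(1-\varepsilon)n$ going left. So speed $1/(1-\varepsilon)$ suffices.

**Step 3: replace the flashes by agents.** The flash at time $mn$ now visits $x$ at time $mn+\varepsilon x$. It has become a left-to-right sweep at speed $1/\varepsilon$. Cut the fence into $n$ blocks of length $n$, and let one fast agent perform all the sweeps of each block. A sweep of the block takes time $\varepsilon n$. This leaves time $(1-\varepsilon)n\ge\varepsilon n$ to run back before the next sweep begins. Every visit is now made by a real agent, so the fence is patrolled. ∎

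### Comparison with the earlier proofs

The proof in [5] specifies two interlocking families of trajectories. One must work out the region of space-time that the first family leaves uncovered, which consists of two families of triangles. That computation is left to the reader. One must then check that the second family covers these triangles.

In [6], slow agents zigzag slightly out of phase, and a fast agent is timed to cover the triangles left at their turns. The formal verification is deferred to an appendix. The idea of using a fast agent to repair the turns of many slow ones is due to [6], and our final schedule is of that kind.

The simplification here is to obtain such a schedule as a shear of one in which all slow agents move in unison. We check coverage before the shear and speeds after it. No uncovered region has to be computed, and no two trajectories have to be compared.

## 3. Two consequences

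### The optimal ratio for a given spread of speeds

Haeupler et al. [6, Theorem 2.1] proved that every schedule patrolling $[0,L]$ satisfies

$$L\le\sum_{i=1}^k\frac{v_i}{1+v_i/v_{\max}}. \tag{2}$$

If $v_{\max}/v_{\min}\le s$, this gives $\rho\le 2s/(s+1)$. Their construction gives $\rho\ge 2-O(1/s)$, which matches this bound up to a constant factor in $2-\rho$. Theorem 1 closes the gap.

**Corollary 2.** *For every real $s\ge1$, the supremum of $\rho$ over all patrolling schedules with $v_{\max}/v_{\min}\le s$ is exactly $2s/(s+1)$.*

*Proof.* The upper bound follows from (2). For the lower bound, take $\varepsilon=1/(s+1)$ in Theorem 1. The two speeds are in ratio $(1-\varepsilon)/\varepsilon=s$, and the limit in (1) is $2s/(s+1)$. ∎

After rescaling distances, the construction shows that *any* two distinct speeds beat the partition strategy, given suitable numbers of agents. The constant $4/3$ is the exact answer when speeds differ by a factor of at most $2$. In the construction of [5], by contrast, $v_{\max}/v_{\min}$ tends to infinity as $\rho$ approaches $4/3$.

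### One fast agent

The full statement of [6, Theorem 2.3] is that, for all large $k$, one fast agent and $k-1$ equal slow agents can achieve $\rho/2\ge1-3.5/\sqrt k$. Since $2\sqrt3<3.5$, our proof gives this too.

**Corollary 3.** *One fast agent and $k-1$ equal slow agents can achieve*

$$\rho/2=1-\frac{2\sqrt3}{\sqrt k}+O(1/k).$$

*Proof.* Steps 1 and 2 work for a fence of any integer length $L$, using the $L+n+1$ slow agents $-n\le i\le L$. In Step 3, one fast agent can serve the whole fence provided that $2\varepsilon L\le n$. For large $k$, choose

$$n=\bigl\lceil 2\sqrt{k/3}\,\bigr\rceil,\qquad L=k-n-2,\qquad \varepsilon=\frac n{2L}=\frac1{\sqrt{3k}}+O(1/k).$$

Then $L=k-2\sqrt{k/3}+O(1)$, and the total speed is

$$\frac{k-1}{1-\varepsilon}+\frac1\varepsilon=k+4\sqrt{k/3}+O(1).$$

Dividing the first quantity by the second gives the claim. ∎

## 4. The circle

Now let the fence be a circle, on which agents may only move clockwise or wait. For speeds $v_1\ge\dots\ge v_k$, the *runners strategy* of [1] spaces the fastest $r$ agents evenly and moves them at speed $v_r$. With the best choice of $r$, it patrols perimeter

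$$R=\max_r rv_r.$$

This strategy was shown to be suboptimal in [4]. Kawamura and Soejima [5, Section 3.2] achieved perimeter $1.05R$ by computer search, and conjectured that the factor can be arbitrarily large. Haeupler et al. [6, Theorem 2.4] proved the conjecture. They showed that, for large $k$, any $k$ agents can patrol perimeter $(\sum_i v_i)/(33\ln\log_2k)$.

Here is a short explicit proof of the conjecture. The case $c=5$ already implies the bound $1.05$.

**Theorem 4.** *For every positive integer $c$, there is a finite set of agents with $R<2$ that patrols a circle of perimeter $c/2$.*

*Proof.* Put $D=c2^c$. For each $e=1,\dots,cD$, take a *squad* of $2^e$ agents of speed $2^{-e}$. If the $r$th fastest agent is in squad $e$, then $r\le2+4+\dots+2^e<2^{e+1}$. Hence $R<2$.

It suffices to visit every point of a circle of perimeter $c$ in every *round* $[m,m+1)$, $m\in\mathbb Z$. Indeed, every interval $[t,t+2)$ contains a round, and halving all distances and times preserves speeds.

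For $j=0,\dots,D-1$, the squads $jc+1,\dots,jc+c$ will handle the rounds with $m\equiv j\pmod D$. Fix $j$. Cut the circle into $2^{jc}$ equal sectors, and cut each sector into $c$ equal arcs. For $i=1,\dots,c$, cut the $i$th arc of each sector into $2^i$ equal half-open cells, each containing its starting point. For each $i$, this produces $2^{jc+i}$ cells of length $2^{-(jc+i)}$. At time $j$, place one agent of squad $jc+i$ at the start of each of them.

Moving at full speed, each agent sweeps its cell during $[j,j+1)$, so the whole circle is visited in that round. Let the agent continue until it has advanced by exactly the length $c2^{-jc}$ of a sector, and then wait. This advance takes time $c2^i\le D$. At time $j+D$, each of these squads therefore occupies the same set of positions as at time $j$. So the motion can be repeated every $D$ time units, both forwards and backwards in time. ∎

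The passage from rounds to arbitrary windows at the cost of a factor $2$ appears in [5, Section 3.1], and grouping speeds by powers of two is also used in [6]. Our construction uses a number of agents doubly exponential in $c$, so it does not recover the quantitative circle bound of [6].

## References

[1] J. Czyzowicz, L. Gąsieniec, A. Kosowski and E. Kranakis. Boundary patrolling by mobile agents with distinct maximal speeds. *Proc. ESA 2011*, LNCS 6942, 701–712.

[2] A. Kawamura and Y. Kobayashi. Fence patrolling by mobile agents with distinct speeds. *Distributed Computing* 28 (2015), 147–154. arXiv:1407.8194.

[3] K. Chen, A. Dumitrescu and A. Ghosh. On fence patrolling by mobile agents. *Proc. 25th Canadian Conference on Computational Geometry*, 2013.

[4] A. Dumitrescu, A. Ghosh and C. D. Tóth. On fence patrolling by mobile agents. *Electronic Journal of Combinatorics* 21(3) (2014), P3.4.

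[5] A. Kawamura and M. Soejima. Simple strategies versus optimal schedules in multi-agent patrolling. *Theoretical Computer Science* 839 (2020), 195–206. arXiv:1411.6853.

[6] B. Haeupler, F. Kuhn, A. Martinsson, K. Petrova and P. Pfister. Optimal strategies for patrolling fences. *Proc. ICALP 2019*, LIPIcs 132, Article 144. arXiv:1809.06727.

Theorem and section numbers for [5] and [6] refer to the arXiv versions.
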